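# The Helleseth–Kholosha–Ness conjecture holds in all large degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helleseth, Kholosha and Ness conjectured in 2007 that binary $m$-sequences of lengths $2^{2n}-1$ and $2^n-1$ have three-valued cross correlation only if the decimation satisfies $d(2^l+1)\equiv 2^i \pmod{2^n-1}$, with $n$ odd and $\gcd(l,n)=1$. We prove this for all sufficiently large $n$. For every $n\ge2$ we also prove that only the Kasami pairs are two-valued, which answers a question left open in the same paper.

## 1. Introduction

Let $n\ge 2$, $q=2^n$, $F=\mathbb F_q$ and $E=\mathbb F_{q^2}$. Let $\alpha$ be a primitive element of $E$, let $\beta=\alpha^{q+1}$, and let $\gcd(d,q-1)=1$. Up to a shift, the cross correlation of any two binary $m$-sequences of lengths $q^2-1$ and $q-1$ has the form
$$C_d(\tau)=\sum_{i=0}^{q^2-2}(-1)^{\mathrm{Tr}_{2n}(\alpha^i)+\mathrm{Tr}_n(\beta^{d(i+\tau)})},\qquad 0\le \tau\le q-2 .$$

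### Previous results

If $d$ is a power of 2 modulo $q-1$ (the Kasami case), then $C_d$ takes two values. Ness and Helleseth [1] began the study of general $d$ and searched all $n\le 13$ by computer. Helleseth, Kholosha and Ness [2] proved that $C_d$ is three-valued if
$$d(2^l+1)\equiv 2^i \pmod{q-1}\quad\text{for some } i \text{ and some } 0<l<n, \tag{1}$$
with $n$ odd and $\gcd(l,n)=1$. They conjectured that there are no other three-valued cases. They also recorded as open the question whether there are other two-valued cases.

Four-valued families were found by Ness and Helleseth [3] and by Helleseth, Kholosha and Johanssen [4]. The most general result is due to Helleseth, Hu, Kholosha, Zeng, Li and Jiang [5]: under (1), $C_d$ takes exactly three values if $\gcd(l,n)=1$, and exactly four otherwise. Related families are still being found [6].

These results give sufficient conditions. As far as I know, the converse statements have been supported only by computation.

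### New results

**Theorem 1.** *There is an $n_0$ such that, for all $n\ge n_0$, the function $C_d$ is three-valued if and only if $n$ is odd and (1) holds with $\gcd(l,n)=1$.*

**Theorem 2.** *Let $n\ge2$ be arbitrary.*

*(a) $C_d$ takes at most two values if and only if $d$ is a power of 2 modulo $q-1$.*

*(b) All values of $C_d$ are congruent to $-1$ modulo $q$ if and only if $d$ is a power of 2 modulo $q-1$ or satisfies (1).*

In particular, for large even $n$ every non-Kasami pair has at least four correlation values. In those degrees the families of [3, 4, 5] have the fewest values possible for a non-Kasami pair.

I do not compute $n_0$, so the conjecture of [2] remains open for finitely many $n$. The four-valued classification conjectured in the preprint version of [5] is not settled here.

### Outline

For a residue $j$ modulo $q-1$, let $\mathrm{wt}(j)$ be the number of ones in the binary expansion of its least nonnegative representative. Digit positions are read cyclically, modulo $n$. Put
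$$e=d^{-1}\bmod (q-1),\qquad H(j)=\mathrm{wt}(je)-2\,\mathrm{wt}(j),\qquad \delta=\max_{j\not\equiv0}H(j).$$
The Kasami case is $\mathrm{wt}(e)=1$, and (1) says that $\mathrm{wt}(e)=2$.

In Section 3 we show that a three-valued pair with $\delta\ge 10$ must have $\delta<n/5$. That argument starts from an analogue of an identity used by Feng [7] and Katz [8] for sequences of equal length. In Sections 4 and 5 we prove the opposite inequality, apart from two exceptional families.

**Theorem 3.** *Consider a sequence of pairs $(n,e)$ with $n\to\infty$, $\gcd(e,2^n-1)=1$ and $\mathrm{wt}(e)\ge3$. It has an infinite subsequence along which one of the following holds.*

*(i) $\delta\ge n/5$.*

*(ii) $\mathrm{wt}(e)=3$, $n$ is even, and two of the ones of $e$ are $n/2$ positions apart.*

*(iii) $e$ is congruent to a power of 2 times one fixed positive odd integer.*

The two exceptional families are then excluded directly.

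## 2. Basic identities

Let $\psi$ be the canonical additive character of $F$, and let $T$ and $N$ be the trace and norm from $E$ to $F$. For $a\in F$ put
$$S(a)=\sum_{\xi\in E}\psi\big(T(\xi)+aN(\xi)^d\big).$$
Then $S(0)=0$ and $C_d(\tau)+1=S(\beta^{d\tau})$. On $F^*$ define
$$s(a)=S(a)/q,\qquad t(a)=1+s(a).$$
These functions take values in $\frac1q\mathbb Z$, and each takes as many values as $C_d$. Unless stated otherwise, sums over $a$ or $u$ run over $F^*$. We write $\operatorname{ord}$ for the 2-adic valuation.

**Lemma 4.**

*(a) $\min_a \operatorname{ord} t(a)=-\delta$.*

*(b) $\sum_a s(a)=1$. The sum $\sum_a s(a)s(au)$ equals $q-1$ if $u=1$, and $-1$ otherwise.*

*(c) For $a\neq0$, $\ S(a)=-\sum_{\xi,\eta\in F}\psi(\xi^e+\eta^e+a\xi\eta)$.*

*Proof.* Let $\omega$ be the Teichmüller character of $F$ and let $G(j)=\sum_a\omega^{-j}(a)\psi(a)$. For $j\not\equiv0$ we use three classical facts [9]:

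- $|G(j)|^2=q$;
- $\operatorname{ord}G(j)=\mathrm{wt}(j)$ (Stickelberger);
- $\sum_{\xi\in E^*}\omega^{-j}(N\xi)\psi(T\xi)=-G(j)^2$ (Davenport–Hasse).

Write $\hat f(j)=\sum_a f(a)\omega^{je}(a)$. Summing over $a$ first gives
$$\hat S(0)=q,\qquad \hat S(j)=-G(j)^2G(-je)\quad(j\not\equiv 0).$$
Hence $\hat t(0)=q$, and for $j\not\equiv0$ we have $\operatorname{ord}\hat t(j)=2\,\mathrm{wt}(j)+\mathrm{wt}(-je)-n=-H(j)$. Since $q-1$ is odd, $t$ and $\hat t$ have the same minimal valuation. As $H(1)\ge-1$, this proves (a).

Part (b) follows by Fourier inversion from $\hat s(0)=1$ and $|\hat s(j)|^2=q$ for $j\not\equiv0$.

The double sum in (c) has transform $G(j)^2G(-je)$ at $j\not\equiv0$. At $j=0$ its transform is $q\sum_{\xi\eta=0}\psi(\xi^e+\eta^e)=-q$. This proves (c). ∎

**Lemma 5.** *There are even integers $D_u$ $(u\in F^*)$ with $|D_u|\le q$ and $\sum_uD_u=0$ such that*
$$q\,(s(a)^2-1)=\sum_u D_u\,s(au). \tag{2}$$
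*Moreover,*
$$\sum_a t(a)=q,\qquad \sum_a t(a)^2=2q,\qquad \sum_a t(a)^3=4q+D_1, \tag{3}$$
*and for $u\ne1$,*
$$\sum_a t(a)s(au)=0,\qquad \sum_a t(a)^2s(au)=D_u. \tag{4}$$

*Proof.* For $u\in F$, let $V_u$ be the number of $\lambda\in E$ with $N(\lambda)^d+N(1+\lambda)^d=u$. This number is even, by the symmetry $\lambda\mapsto1+\lambda$. Given $u$ and $N(\lambda)$, the equation determines $N(1+\lambda)$ and hence $T(\lambda)$, so $V_u\le2q$. Also $V_0=q$, since for $u=0$ the equation says $T(\lambda)=1$. Put $D_u=V_u-q$. These integers are even, are at most $q$ in absolute value, and sum to zero.

Expand $S(a)^2$ as a sum over pairs $(\xi,\xi')$. The diagonal contributes $q^2$. Write the other pairs as $(\zeta\lambda,\zeta(1+\lambda))$ with $\zeta\ne0$. This gives $S(a)^2=\sum_uV_uS(au)$, which is (2).

By (2) and Lemma 4(b), $\sum_a(s(a)^2-1)s(au)=D_u$ for all $u$. Substituting $t=1+s$ now gives (3) and (4). ∎

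By (3), every nonzero value $x$ of $t$ satisfies
$$\operatorname{ord}x\le (n+1)/2<n. \tag{5}$$

**Proof of Theorem 2.** (b) If $\mathrm{wt}(e)\le2$, then $\delta\le0$ because $\mathrm{wt}$ is subadditive. If $\mathrm{wt}(e)\ge3$, then $\delta\ge H(1)\ge1$. Now apply Lemma 4(a).

(a) The Kasami case is known to be two-valued. By (3), $t$ is never constant. Suppose it has exactly two values $x,y$, with $\operatorname{ord}x\le\operatorname{ord}y$. From $\sum(t-x)(t-y)=0$ we get
$$(q-1)xy=q(x+y-2).$$
Assume $y\neq0$. If $\operatorname{ord}x\le1$, then $\operatorname{ord}y\ge n$, contrary to (5). If $\operatorname{ord}x\ge2$, then $\operatorname{ord}(xy)=n+1$, contrary to $2|xy|\le x^2+y^2\le2q$.

So $y=0$, and then $x=2$ by (3). Thus $\mathrm{wt}(e)-2=H(1)\le\delta=-1$. ∎

## 3. Three values force $\delta$ to be small

In this section, assume that $\mathrm{wt}(e)\ge3$ and that $t$ takes exactly three values. Then $h=2^\delta\ge2$. Let $x$ be a value with $\operatorname{ord}x=-\delta$, and let $y,z$ be the other two. Denote their frequencies by $f_x,f_y,f_z$.

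**Lemma 6.** *The product $yz$ is a nonzero integer multiple of $2h$.*

*Proof.* Suppose first that one value is zero, say $z=0$. By (3),
$$(f_x+f_y)\,xy=q(x+y-2),\qquad f_x\,x(x-y)=q(2-y).$$
Since $0<f_x+f_y<q$, the first equation gives $\operatorname{ord}(xy)>\operatorname{ord}(x+y-2)\ge\operatorname{ord}x$. So $y=2y'$ for a nonzero integer $y'$. Write $x=x'/h$ with $x'$ odd. The second equation becomes
$$f_x\,x'(x'-hy)=2qh^2(1-y').$$
Thus $1-y'$ is a nonzero multiple of the odd integer $x'(x'-hy)$. This is impossible, because
$$|x'(x'-hy)|\ge|x'|+|x'-hy|-1\ge 4|y'|-1>|1-y'|.$$

So $xyz\ne0$. Expanding $\sum(t-x)(t-y)(t-z)=0$ gives
$$4q+D_1-2q(x+y+z)=xyz\Big(q-1-\frac qx-\frac qy-\frac qz\Big).$$
The left side is an even integer, and the bracket is a 2-adic unit by (5). Hence $\operatorname{ord}(yz)\ge\delta+1$. ∎

**Proposition 7.** *If $\delta\ge10$, then $q>h^5$, that is, $\delta<n/5$.*

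*Proof.* By Lemma 6 and (3), $q\ge|yz|\ge2h\ge2^{11}$. Put
$$m_x(u)=\sum_{a:\,t(a)=x}s(au),$$
and define $m_y,m_z$ in the same way. Apply (4) to $(t-y)(t-z)$, and use Lemma 4(b). This gives
$$(x-y)(x-z)\,m_x(u)=D_u+yz\qquad(u\ne1), \tag{6}$$
$$\sum_{u\ne1}m_x(u)=f_x(2-x),\qquad \sum_u m_x(u)^2=f_x(q-f_x). \tag{7}$$
The same identities hold with $x,y,z$ permuted.

**Case 1: a second value, say $y$, has valuation $-\delta$.**

By Lemma 6, $z$ is a nonzero multiple of $2h^2$. For $u\ne1$ put $k_u=1-m_z(u)$. By (6),
$$(z-x)(z-y)\,k_u=-D_u-z(x+y-z).$$
The right side is an even integer, so $k_u\in2h^2\mathbb Z$. In particular $k_u^2\ge2h^2k_u$.

Since $f_zz^2\le2q$, we have $|f_z(2-z)|\le4q/|z|$. So (7) gives $\sum_{u\ne1}k_u\ge q/2$, and therefore
$$h^2q\le\sum_{u\ne1}k_u^2\le2q+2qf_z .$$
Hence $f_z\ge h^2/4$, and $2q\ge f_zz^2\ge h^6$. This gives $q>h^5$.

**Case 2: both $y$ and $z$ have valuation greater than $-\delta$.**

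Now $\Pi=(x-y)(x-z)$ has valuation $-2\delta$. By (6), $m_x(u)\in2h^2\mathbb Z$ for all $u\neq1$.

We claim that none of these integers is zero. Suppose $m_x(u)=0$ with $u\ne1$. By Lemma 4(b) and (4),
$$m_y(u)+m_z(u)=1,\qquad y\,m_y(u)+z\,m_z(u)=0.$$
So $m_z(u)=y/(y-z)$. By (3),
$$f_z(z-x)(z-y)=xy\Big(q-1-\frac qx-\frac qy+\frac{2q}{xy}\Big),$$
and the bracket is a 2-adic unit. It follows that $\operatorname{ord}m_z(u)=\operatorname{ord}f_z\ge0$. Thus $m_z(u)$ is an integer, and it is neither 0 nor 1. Hence $z/y=1-1/m_z(u)$ lies in $[\frac12,2]$. So $y$ and $z$ have the same sign, and $|y|,|z|\ge\sqrt h\ge32$.

Let $\sum'$ denote summation over the $a$ with $t(a)\ne x$. From $\sum t^2=2q$ we get $f_x\ge0.99q$ and $|\sum't|\le q/16$. Since $\sum t=q$, this forces $0<x<1.1$. Then $\sum't^2>q/2$, and so $|\sum't^3|>16q$. But (3) gives $|\sum't^3|\le5q+f_xx^3<7q$. This contradiction proves the claim, so
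$$|m_x(u)|\ge2h^2\qquad(u\ne1).$$

Summing (6) over $u\ne1$ gives $\Pi f_x(2-x)=(q-2)yz-D_1$. Since $\sum(2-t)^2<2q$, we have $f_x|2-x|\le\sqrt2\,q$. Therefore
$$|\Pi|\ge\tfrac23|yz|\ge\tfrac43h .$$
By (6), every $u\ne1$ satisfies
$$\frac{D_u\,m_x(u)}{\Pi}=m_x(u)^2-\frac{yz}{\Pi}\,m_x(u)\ge3h^4 .$$

On the other hand, put $A=x-1$, so that $f_xA^2\le q$. By (2),
$$\Big|\sum_{u\ne1}D_u\,m_x(u)\Big|=\big|qf_x(A^2-1)-D_1f_xA\big|\le2q^2 .$$
The last three displays give $4h^5(q-2)\le2q^2$, and hence $q>h^5$. ∎

**Proposition 8.** *Under the assumptions of this section, $e$ is not of the type in Theorem 3(ii).*

*Proof.* Suppose it is. After multiplying by a power of 2, we have $e=1+Q+\sigma$, where $Q=2^{n/2}$ and $\sigma$ is a power of 2. Let $K=\mathbb F_Q$, with canonical character $\psi_K$. Write $F=K(\theta)$, where $\theta^2+\theta=\nu\in K$ and $\psi_K(\nu)=-1$.

Take $a\in K^*$. In Lemma 4(c), write the two variables as $\xi_0+\xi\theta$ and $\eta_0+\eta\theta$, with coordinates in $K$. The summand becomes $\psi_K$ evaluated at
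$$(\xi_0^2+\xi_0\xi+\nu\xi^2)\xi^\sigma+(\eta_0^2+\eta_0\eta+\nu\eta^2)\eta^\sigma+a(\xi_0\eta+\eta_0\xi+\xi\eta).$$
The sum of $\psi_K(A\xi_0^2+B\xi_0)$ over $\xi_0\in K$ is $Q$ if $A=B^2$, and 0 otherwise. Summing over $\xi_0$ and $\eta_0$ therefore gives
$$s(a)=-\sum\psi_K\big(\nu(X+Y)+a\xi\eta\big),\qquad X=\xi^{2+\sigma},\quad Y=\eta^{2+\sigma},$$
where the sum runs over the solutions in $K^2$ of
$$a^2\eta^2=\xi^\sigma+\xi^{2+2\sigma},\qquad a^2\xi^2=\eta^\sigma+\eta^{2+2\sigma}.$$

One solution is $(0,0)$. The others are the pairs with $\xi\eta\ne0$ and
$$(a\xi\eta)^2=X^2+X=Y^2+Y .$$
For these, $\psi_K(a\xi\eta)=1$ and $Y\in\{X,X+1\}$. Let $n_+(a)$ and $n_-(a)$ count those with $Y=X$ and $Y=X+1$ respectively. Then
$$t(a)=n_-(a)-n_+(a).$$

The map $\xi\mapsto\xi^{2+\sigma}=\xi^e$ permutes $K$. Each $X\in K\setminus\mathbb F_2$, together with a choice of $Y$, determines one $a\in K^*$. So $n_+$ and $n_-$ each have sum $Q-2$ over $K^*$.

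If $Y=X+1$, then $(a\xi\eta)^2=XY=(\xi\eta)^{2+\sigma}$. Thus $a$ determines $\xi\eta$, and hence $X^2+X$. By the symmetry $\xi\leftrightarrow\eta$, we get $n_-(a)\in\{0,2\}$.

Hence $n_-(a)=0$ for exactly $Q/2$ elements $a\in K^*$, and one of them has $n_+(a)\le1$. Since 0 is not a value of $t$ by Lemma 6, $-1$ is a value. Since $t$ sums to zero over $K^*$, it also takes the value 1 or 2 there. So $|yz|\le2$, contrary to Lemma 6. ∎

## 4. First lower bounds for $\delta$

### 4.1 Exponents of weight three

**Lemma 9.** *Let $e$ be invertible of weight 3, with no two of its ones $n/2$ positions apart. If $n$ is large, then $\delta\ge n/5$.*

*Proof.* Let the ones be at positions $p_1,p_2,p_3$. Put $\gamma_1=p_2-p_1$, $\gamma_2=p_3-p_2$ and $\gamma_3=p_1-p_3$. Let $\Gamma$ be the Cayley graph on $\mathbb Z/n$ with connection set $\Sigma=\{\pm\gamma_1,\pm\gamma_2,\pm\gamma_3\}$.

If $I$ is an independent set and $j=\sum_{p\in I}2^p$, then the product $je$ has no carries, so $H(j)=|I|$. By hypothesis $|\Sigma|$ is even. If $|\Sigma|\le4$, a greedy choice gives $|I|\ge n/5$. So let $|\Sigma|=6$.

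Suppose $\Gamma$ contains no $K_4$. We use an argument of Fajtlowicz [10]. Take $I$ of maximum size. The vertices whose only neighbour in $I$ is a given $p\in I$ form a clique, since otherwise $I$ could be enlarged. So there are at most two of them. Counting the edges that leave $I$ gives $2(n-|I|)-2|I|\le6|I|$, that is, $|I|\ge n/5$.

Suppose $\Gamma$ contains a $K_4$. Then it contains one through 0, so $\gamma_i-\gamma_k\in\Sigma$ for some $i\ne k$. The $\gamma_i$ sum to zero and none has order 1 or 2, so one of them must be twice another. Hence $\{p_1,p_2,p_3\}$ is a translate of $\{0,c,3c\}$, where $c$ has additive order $r\ge7$.

Each coset of $\langle c\rangle$ contains an independent set of size $\lfloor r/4\rfloor$. This is at least $r/5$ unless $r=7$ or $r=11$. In those two cases put $B=2^c$, so that we may take $e=1+B+B^3$. We have
$$(1+B^2+B^3)\,e=(1+B+\dots+B^6)+2B^3 .$$

- For $r=7$, let $j_0=1+B^2+B^3+2B^4$. Then $\mathrm{wt}(j_0e)=11$ and $H(j_0)=3$.
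- For $r=11$, let $j_0=1+B^2+B^3+B^7+2(B^4+B^8)$. Then $\mathrm{wt}(j_0e)=17$ and $H(j_0)=5$.

In both cases the ones of $j_0$ and of $j_0e$ lie in $\langle c\rangle\cup(1+\langle c\rangle)$. Take $j=\sum_{0\le i<\lfloor n/(2r)\rfloor}4^ij_0$. This gives $\delta\ge3\lfloor n/14\rfloor$ and $\delta\ge5\lfloor n/22\rfloor$ respectively. Both bounds exceed $n/5$ for large $n$. ∎

### 4.2 Exponents with many runs

Let $l$ be a residue modulo $q-1$, with its digits $l_p$ extended periodically. Define the *tail* of $l$ at position $p$ by
$$\langle l\rangle_p=\sum_{i\ge1}l_{p-i}2^{-i}\in[0,1).$$
This equals $(2^{-p}l\bmod(q-1))/(q-1)$. Therefore
$$\langle l+l'\rangle_p\equiv\langle l\rangle_p+\langle l'\rangle_p \pmod 1,\qquad \langle2^il\rangle_p=\langle l\rangle_{p-i},\qquad \sum_{p\bmod n}\langle l\rangle_p=\mathrm{wt}(l). \tag{8}$$
Let $R(e)$ be the number of maximal cyclic runs of ones in $e$.

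**Lemma 10.** *Let $e$ be any nonzero residue, not necessarily invertible, and let $\rho>0$. There is a $j$ with*
$$\frac{H(j)}n\ge\frac{1-\exp(-2.7\rho R(e))}{3.8}-2\rho .$$
*In particular, $\delta>0.104\,n$ if $R(e)\ge11$, and $\delta>n/5$ if $R(e)\ge50$.*

*Proof.* Let $\varphi(y)=1-\cos2\pi y$. We first prove that, for every residue $l$,
$$\sum_p\varphi(\langle l\rangle_p)\le3.8\,\mathrm{wt}(l),\qquad\text{and that}\qquad \sum_p\varphi(\langle e\rangle_p)\ge2.7\,R(e). \tag{9}$$

Exactly $\mathrm{wt}(l)$ of the tails of $l$ lie in $[\frac12,1)$, and the others arise from these by repeated halving. For $y\in[\frac12,1)$ put $c=-\cos\pi y\in[0,1]$. Using $\varphi(y)\le2\pi^2y^2$ for all terms but the first two, we get
$$\sum_{i\ge0}\varphi(2^{-i}y)\le3+c-2c^2+\tfrac16\big(\tfrac\pi2+\arcsin c\big)^2 .$$
The square is a power series $\pi^2/4+\pi c+c^2+\cdots$ with nonnegative coefficients that sum to $\pi^2$. Bounding all higher powers of $c$ by $c^3$, the right side is at most
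$$3.412+1.524c-1.833c^2+0.544c^3 .$$
The maximum of this cubic on $[0,1]$ is attained near $c=0.55$ and is less than $3.79$. This proves the first inequality in (9).

Each run of $e$ gives one tail $y_1$ beginning $0.01$ and one tail $y_2$ beginning $0.10$. If the run has length at least 2, then $y_1\in[\frac38,\frac12]$ and $y_2\in[\frac12,\frac34]$. If it has length 1, then $y_1\in[\frac14,\frac38]$ and $y_2=2y_1$, so $\varphi(y_1)+\varphi(y_2)=3+c-2c^2$ for some $c\in[0,1/\sqrt2]$. In both cases $\varphi(y_1)+\varphi(y_2)\ge2+1/\sqrt2>2.7$. This proves the second inequality.

Now let $j=\sum_{i=0}^{n-1}X_i2^i$, where the $X_i$ are independent Poisson variables of mean $\rho$. Then $\mathbb E\,\mathrm{wt}(j)\le\rho n$. By (8), for every $p$,
$$\big|\mathbb E\exp(2\pi \mathrm i\langle je\rangle_p)\big|=\exp\Big(-\rho\sum_{p'}\varphi(\langle e\rangle_{p'})\Big).$$
So (9) gives $3.8\,\mathbb E\,\mathrm{wt}(je)\ge n\big(1-\exp(-2.7\rho R(e))\big)$, which proves the main claim. For the two numerical statements take $\rho=1/22$ and $\rho=1/50$. ∎

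### 4.3 Periodic patterns

Let $\mathbb T$ be the group of elements of odd order in $\mathbb Q/\mathbb Z$. For $x\in\mathbb T$, let $[x]$ be its representative in $(0,1]$, and let $V(x)$ be the average of $[2^ix]$ over a period.

Thus $V(x)$ is the proportion of ones in the binary expansion of $x$. This is Kubert's function, except that we take $V(0)=1$, corresponding to the expansion $0.111\ldots$. We have $V(2x)=V(x)$, and
$$V(x)+V(-x)=1\qquad(x\ne0). \tag{10}$$

**Packing.** Let $\mathcal D$ be a set of $M$ nonnegative integers containing 0, and fix $\ell_0$. Choose positions greedily, from left to right, in $[0,\ell-\ell_0)$. We obtain at least $(\ell-\ell_0)/M$ positions, no two of which differ by an element of $\mathcal D$. Let $j$ have its ones at these positions, and put $x=j/(2^\ell-1)$. Then:

- $V(x)\ge1/M-o(1)$ as $\ell\to\infty$;
- $V(ux)=\mathrm{wt}(u)V(x)$ for every positive integer $u<2^{\ell_0}$ such that all distances between ones of $u$ lie in $\mathcal D$.

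**Lemma 11.** *If $u$ is a positive odd integer of weight $w\ge3$, there is an $x\in\mathbb T$ with*
$$V(ux)-2V(x)>\frac1{10}+\frac3{2u}.$$

*Proof.* Let $R$ be the number of runs of ones in $u$. If $R\ge11$, then $u>2^{20}$. Apply Lemma 10 to $u$ modulo $2^\ell-1$ for a large $\ell$, and take $x=j/(2^\ell-1)$.

Now let $R\le10$, and let $M$ be the number of distinct distances between ones of $u$, including 0. By the packing construction it suffices to show that $(w-2)/M>1/10+3/(2u)$.

Clearly $M\le1+\binom w2$. Two runs of lengths $w',w''$ give $w'+w''-1$ distances, and all distances within runs are less than $w$. So also $M\le Rw-\binom R2$. The following table covers all cases.

| Case | Lower bound for $(w-2)/M$ | Lower bound for $u$ |
|---|---|---|
| $u=7$ | $1/3$ | $7$ |
| $w=3$, $u\ne7$ | $1/4$ | $11$ |
| $w=4$ | $2/7$ | $15$ |
| $5\le w\le10$ | $4/23$ | $31$ |
| $w>10$ | $\frac{w-2}{10w-45}>\frac1{10}+\frac1{4w}$ | $2^w-1>6w$ |

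The required inequality holds in every row. ∎

## 5. Proof of Theorem 3

By Lemmas 9 and 10, we may assume that $\mathrm{wt}(e)\ge4$ and $R(e)<50$ throughout the sequence. All limits below are taken along the sequence.

### 5.1 Clusters and blocks

The residue $e$ is a sum of at most 98 signed powers of 2. Pass to a subsequence on which the signs are fixed and any two exponents either have a constant difference or have cyclic distance tending to infinity. Group the terms that stay at bounded distance, and discard groups with sum zero. This gives
$$e\equiv\sum_{i=1}^ku_i2^{p_i},$$
where $k\ge1$ and the odd integers $u_i$ are fixed. The least cyclic distance $g$ between two of the $p_i$ tends to infinity. (For $k=1$, put $g=n$.)

Order the terms so that $\mathrm{wt}(|u_1|)$ is largest. Multiplying $e$ by a power of 2, assume $p_1=0$. If all $u_i$ are positive, then $\sum_i\mathrm{wt}(u_i)=\mathrm{wt}(e)\ge4$ for large $n$.

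We now cut the positions into long blocks that are almost compatible with the shifts $p_i$. Choose $\varepsilon\to0$, with $1/\varepsilon$ an integer, so slowly that $\varepsilon^k\sqrt g\to\infty$. Put $m_0=\lceil n/\sqrt g\rceil$. By Dirichlet's theorem on simultaneous approximation, there are a positive multiple $m\le m_0\varepsilon^{-k}$ of $m_0$ and integers $a_i$ with $|mp_i/n-a_i|\le\varepsilon$.

Put $L=n/m$. Then $L\to\infty$ and $L\le\sqrt g$. So the $a_i$ are distinct modulo $m$, and $a_1=0$. Put $P=\{a_1,\dots,a_k\}\subseteq\mathbb Z/m$.

Let $b_y=\lceil yL\rceil$. *Block* $y\in\mathbb Z/m$ consists of the positions $b_y\le p<b_{y+1}$, and position $b_y+r$ has *height* $r$ in it. The integers
$$c_{y,i}=p_i+b_{y-a_i}-b_y$$
are $O(\varepsilon L+1)=o(L)$, uniformly in $y$. By (8), every $j$ satisfies
$$\langle je\rangle_{b_y+r}\equiv\sum_{i=1}^k u_i\,\langle j\rangle_{b_{y-a_i}+r-c_{y,i}}\pmod1 . \tag{11}$$

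The next two lemmas rest on the same observation. If the right side of (11) is congruent to a tiny negative number, then the tail on the left is close to 1.

**Lemma 12.** *Let $\nu$ be the proportion of the $u_i$ that are negative. For every fixed $\rho\in[0,1]$,*
$$\delta/n\ge\nu(1-\rho)^k+(1-\nu)\big(1-(1-\rho)^k\big)-2\rho-o(1).$$

*Proof.* Fix a small $\eta>0$. Give each block an independent uniform variable $U_y\in[0,1]$, and put $r_y=\lfloor\eta L(1+U_y)\rfloor$. Call block $y$ *full* if $U_y>1-\rho$.

Define a random $j$ as follows. In a full block, $j$ has ones exactly at the heights $r\ge r_y$. In any other block, it has a single one, at height $r_y$. Then $\mathbb E\,\mathrm{wt}(j)\le\rho n+m$. At every height $r>r_y$,
$$\langle j\rangle_{b_y+r}\equiv\pm2^{r_y-r}(1+o(1))\pmod1,$$
with the minus sign exactly when block $y$ is full.

Fix $y$, and let $3\eta L\le r\le(1-\eta)L$. With probability $1-o(1)$, the largest of the variables $U_{y-a_i}$ exceeds all the others by at least $\sqrt\varepsilon+L^{-1/2}$. Its term then dominates the sum in (11). If that term is negative, then $\langle je\rangle_{b_y+r}=1-o(1)$.

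The dominant index $i$ is uniformly distributed and is independent of the value of the maximum. Its block is full with probability $1-(1-\rho)^k$. Its term is negative when the block is full and $u_i>0$, or when the block is not full and $u_i<0$. Now sum over $y$ and $r$, use (8), and let $\eta\to0$. ∎

If $k\ge5$, choose $\rho$ with $(1-\rho)^k=\frac12$. The bound is then at least $\frac12-2(1-2^{-1/5})-o(1)$, which eventually exceeds $0.24$. If $k\le4$ and some $u_i$ is negative, choose $\rho=0$, which gives at least $\frac14-o(1)$. So (i) holds in both cases.

If $k=1$ and $u_1>0$, we are in case (iii). **From now on, $2\le k\le4$ and all $u_i$ are positive.**

**Lemma 13.** *Let $J\subseteq\mathbb Z/m$. Choose $x_y\in\mathbb T$ for $y\in J$, with orders dividing an odd integer $M$ that does not depend on $n$. Put $x_y=0$ for $y\notin J$, and*
$$z_y=\sum_{i=1}^ku_i2^{c_{y,i}}x_{y-a_i}.$$
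*Then $\delta/n\ge\mathcal G/m-o(1)$, where the* gain *$\mathcal G$ is*
$$\mathcal G=\sum_{y\in J+P}V(z_y)-2\sum_{y\in J}V(x_y).$$

*Proof.* Fix a small $\eta>0$, and put $r_0=\lceil\eta L\rceil$. In a block $y\in J$, at each height $r\ge r_0$, give $j$ the digit
$$2[2^{-r-1}x_y]-[2^{-r}x_y]\in\{0,1\}.$$
Let all other digits of $j$ be zero. The displayed digits are periodic in $r$ with mean $V(x_y)$. So $\mathrm{wt}(j)\le L\sum_{y\in J}V(x_y)+o(n)$.

For $y\in J$ and $r\ge r_0$, telescoping gives
$$\langle j\rangle_{b_y+r}=[2^{-r}x_y]-2^{r_0-r}[2^{-r_0}x_y]+O(2^{-r}).$$
For $y\notin J$, the tail at height $r$ is $O(2^{-r})$.

Take $y\in J+P$ and $2\eta L\le r\le(1-\eta)L$, and substitute these expressions into (11). At least one negative middle term occurs. It dominates all the error terms, because $[2^{-r_0}x]\ge1/M$ and $c_{y,i}=o(L)$. So $\langle je\rangle_{b_y+r}$ is congruent to $2^{-r}z_y$ minus a positive quantity that is $o(1)$. Hence
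$$\langle je\rangle_{b_y+r}=[2^{-r}z_y]-o(1),$$
and this holds even when $z_y=0$. By (8), $\mathrm{wt}(je)\ge(1-3\eta)L\sum_{y\in J+P}V(z_y)-o(n)$. Now let $\eta\to0$. ∎

It remains to achieve $\mathcal G\ge(\frac15+\kappa)m$ for some $\kappa>0$ independent of $n$.

### 5.2 Three or four clusters

Build $J$ greedily, calling the points of the current set $J+P$ *covered*.

In the first phase, add elements $y$ for which all $k$ points of $y+P$ are uncovered, for as long as possible. Each translate of $P$ meets at most $k^2-k$ other translates. So this phase adds $n_1\ge m/(k^2-k+1)$ elements.

In the second phase, add elements $y$ for which $k-1$ points of $y+P$ are uncovered, for as long as possible. Say this adds $n_2$ elements. At the end, every translate of $P$ contains at least two covered points. Hence
$$|J+P|=kn_1+(k-1)n_2\ge2m/k .$$

**The case $k=4$.** Take all $x_y=0$. Then
$$\mathcal G=|J+P|-2|J|=\tfrac13(4n_1+3n_2)+\tfrac23n_1\ge\big(\tfrac16+\tfrac2{39}\big)m=\tfrac{17}{78}\,m,$$
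and $\frac{17}{78}>\frac15$.

**The case $k=3$.** Here $u_1\ge3$, since $\mathrm{wt}(e)\ge4$. We have
$$|J+P|-|J|=\tfrac12(3n_1+2n_2)+\tfrac12n_1\ge\big(\tfrac13+\tfrac1{14}\big)m=\tfrac{17}{42}\,m .$$

We specify the order of the greedy choices. Colour $\mathbb Z/m$ with seven colours so that distinct elements with intersecting translates have different colours. In each phase, go through the colour classes in turn. One pass suffices, because covered points stay covered. This divides the construction into 14 rounds.

For $y,y'\in J$, write $y\to y'$ if $y'\in\{y+a_2,y+a_3\}$. Such elements are chosen in different rounds. Suppose that $y\to y'\to y''$ and that $y$ was chosen before $y'$. Then $y'$ was already covered when it was chosen, so $y''$ was still uncovered at that time. Since $0\in P$, the element $y''$ was chosen after $y'$.

Thus, along any directed path, the rounds first decrease and then increase. So there is no directed cycle, and every directed path has at most 27 vertices.

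We can therefore solve the equations $z_y=0$ for $y\in J$ one at a time, starting from the elements with no incoming arrow. Each equation has $u_1\ge3$ solutions $x_y\in\mathbb T$, and we choose a nonzero one. All the orders divide $u_1^{27}$.

The family $(-x_y)$ solves the same equations. By (10), the average of the two gains is at least
$$|J|+\tfrac12\big(|J+P|-|J|\big)-|J|\ge\tfrac{17}{84}\,m,$$
and $\frac{17}{84}>\frac15$.

### 5.3 Two clusters

Write $u=u_1$, $v=u_2$ and $P=\{0,a\}$. Either $\mathrm{wt}(u)=\mathrm{wt}(v)=2$, or $\mathrm{wt}(u)\ge3$.

Cut each cycle of the map $y\mapsto y+a$ into consecutive segments of length 2 or 3. The last element of a segment will never belong to $J$, so the gain splits as a sum over segments. It suffices to give each segment of length 2 a gain of at least $\frac12$, and each segment of length 3 a gain of at least some constant greater than $\frac35$.

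If only the first element of a segment is in $J$, with pattern $x$, then the gain of that segment is
$$V(ux)+V(vx)-2V(x). \tag{12}$$
By (10), this is at least $\frac12$ for one of the choices $x=\pm1/u$. That settles the segments of length 2. For a segment $\{y,y+a,y+2a\}$ there are three cases.

*Suppose $\gcd(u,v)>1$.* Then one of the choices $x=\pm1/\gcd(u,v)$ makes (12) at least 1.

*Suppose $\mathrm{wt}(u)=\mathrm{wt}(v)=2$.* The packing construction applies to $u$ and $v$ together, with $M\le3$. For a fixed large $\ell$ it makes (12) equal to $2V(x)>0.65$.

*Suppose $\gcd(u,v)=1$ and $\mathrm{wt}(u)\ge3$.* Put both $y$ and $y+a$ in $J$, and let $x_y=x$ be the element given by Lemma 11. Let $x_{y+a}=x'$ be a solution of $z_{y+a}=0$. The gain of the segment is
$$\big(V(ux)-2V(x)\big)+\big(1+V(vx')-2V(x')\big).$$
The solutions $x'$ form a coset of $\frac1u\mathbb Z/\mathbb Z$. Multiplication by 2 or by $v$ maps such a coset bijectively onto another one. On any such coset, the average of $[\,\cdot\,]$ is within $1/(2u)$ of $\frac12$. So the second bracket has average at least $-3/(2u)$ over the solutions $x'$. By Lemma 11, the best $x'$ gives a gain of at least
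$$V(ux)-2V(x)+\frac12-\frac3{2u}>\frac35,$$
where the term $\frac12$ arises as $1+\frac12-2\cdot\frac12$; that is, the average of the second bracket is in fact at least $\frac12-\frac3{2u}$.

In every case the orders of the patterns are bounded in terms of $u$ and $v$, and the margin depends only on $u$ and $v$. Lemma 13 now gives (i). This completes the proof of Theorem 3. ∎

## 6. Proof of Theorem 1

Suppose that, for infinitely many $n$, some $d$ with $\mathrm{wt}(e)\ge3$ gives a three-valued cross correlation. Apply Theorem 3 to these pairs $(n,e)$.

Case (i) contradicts Proposition 7 once $n\ge50$. Case (ii) contradicts Proposition 8.

In case (iii), $e$ is a power of 2 times a fixed odd integer $u$ of weight at least 3. If $u<2^\ell$, then placing disjoint copies of $u$ side by side gives $\delta\ge\lfloor n/\ell\rfloor$, which tends to infinity.

Deligne's theorem [11, Théorème 8.4] applies to a polynomial in $r$ variables over $\mathbb F_q$ whose degree $u$ is prime to $q$ and whose leading form defines a smooth projective hypersurface. It bounds the corresponding additive character sum by $(u-1)^rq^{r/2}$. The polynomial $\xi^u+\eta^u+a\xi\eta$ satisfies these hypotheses. So Lemma 4(c) gives
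$$|t(a)|\le(u-1)^2+1\qquad\text{for all }a\in F^*.$$
This contradicts Lemma 6, which gives two values whose product has absolute value at least $2^{\delta+1}$.

So for large $n$, a three-valued cross correlation forces $\mathrm{wt}(e)\le2$. Weight 1 is the two-valued Kasami case. Weight 2 is condition (1), under which $C_d$ is three-valued exactly when $\gcd(l,n)=1$, by [5]. Finally, (1) with $\gcd(l,n)=1$ forces $n$ to be odd, since otherwise 3 would divide both $2^l+1$ and $2^n-1$. ∎
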